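\documentclass[leqno,12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumitem}
\setlist[enumerate]{label={(\alph*)}}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\GG{\mathcal G}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\OO{\mathcal O}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Id}{Id}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Syzygies on a general plane and the weak Lefschetz property]
{Syzygies on a general plane: An application to the weak Lefschetz
conjecture in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

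\keywords{Weak Lefschetz property, complete intersections, syzygy bundles,
Grauert--M\"ulich theorem}
\subjclass[2020]{13E10 (Primary); 13C40, 13D02, 14J60 (Secondary)}

\begin{abstract}
We study multiplication by a general linear form on an Artinian complete
intersection of four forms of degree $d$, in characteristic zero. We show that
it is injective from degree $t-1$ to degree $t$ for $t<(9d-6)/5$, and surjective
for $t>(11d-9)/5$. The weak Lefschetz conjecture predicts injectivity for
$t\le 2d-2$; it was known for $t<(3d+1)/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A graded Artinian algebra has the \emph{weak Lefschetz property} if
multiplication by a general linear form has maximal rank in every degree. A
long-standing conjecture (see \cite{RRR, HMNW}) asserts that all complete
intersections in characteristic zero have this property. It is a theorem in at
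most three variables \cite{HMNW}, and it is open in four variables, even for
generators of equal degree. In this paper, we treat the latter case by following
the syzygies of the generators along a moving plane in $\P^3$.

Let $A$ be the quotient of $\C[x_0,\dots,x_3]$ by a regular sequence of four
forms of degree $d$. It is Gorenstein of socle degree $4d-4$, so the conjecture
amounts to the injectivity of $A_{t-1}\to A_t$ for $t\le 2d-2$. We prove this
in about nine tenths of these degrees:

\begin{MainThm}
Let $f_1,\dots,f_4\in\C[x_0,\dots,x_3]$ be a regular sequence of forms of degree
$d\ge2$, and let $A$ be the quotient algebra. Then multiplication
$A_{t-1}\to A_t$ by a general linear form is
\begin{enumerate}[label={(\Alph*)}]
\item injective for $t<\frac{9d-6}{5}$;
\item surjective for $t>\frac{11d-9}{5}$.
\end{enumerate}
\end{MainThm}

No genericity is assumed on the $f_i$. The statement is insensitive to field
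extensions, and so it holds over any field of characteristic zero. It applies in
particular to the partial derivatives of the equation of a smooth surface:

\begin{Cor}[Jacobian rings]\label{cor:Jacobian}
Let $J$ be the Jacobian ring of a smooth surface of degree $e\ge3$ in $\P^3$.
Then multiplication $J_{t-1}\to J_t$ by a general linear form is injective for
$t<\frac95e-3$ and surjective for $t>\frac{11}5e-4$.
\end{Cor}

Theorem \ref{thm:main} does not settle the conjecture: up to duality, it leaves
$\lfloor (d+1)/5\rfloor$ degrees undecided.

The closest earlier work is due to Boij, Migliore, Mir\'o-Roig and Nagel
\cite{BMMN:four}. Using liaison and the Socle Lemma of Huneke and Ulrich
\cite{HU}, they proved the conjecture for $d=3,4,5$, and for arbitrary $d$ they
obtained injectivity for $t<(3d+1)/2$. As far as we know, this was the best
general range. It leaves $\lceil d/2\rceil-2$ degrees undecided, so our range is
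strictly larger for every $d\ge7$. For monomial, and hence for general, complete
intersections, the conjecture is a theorem of Stanley and Watanabe
\cite{Stanley, Watanabe}. For recent partial results in more variables, we refer
to \cite{BMMN:variation}.

\subsection*{Approach}
We start from the proof in three variables \cite{HMNW} (see also \cite{BK}).
There, the algebra is the first cohomology module of a rank two syzygy bundle on
$\P^2$, and one has to control its restriction to a general line. This is done by
the Grauert--M\"ulich theorem \cite{GM}. If the splitting were too unbalanced,
then the most positive summand would be preserved by differentiation with
respect to the line. It would thus come from a subsheaf on $\P^2$, and this
subsheaf would violate stability.

In four variables, the syzygy bundle $E$ has rank three, and a failure of
injectivity gives a section of $E(t)$ on the general plane $H\subset\P^3$. We
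differentiate such sections with respect to $H$, as in the work on general
hyperplane sections by Strano, Huneke--Ulrich and Green \cite{Strano, HU, Green}.
Slope-stability of $E$ is too weak for our purposes. In Section \ref{sec:setup}
we replace it by an inequality for Euler characteristics, which we deduce from
the monomial case by writing the $f_i$ as powers of matrices of linear forms, as
in \cite{Childs, BH}.

The argument is then a count. By the self-duality of $A$, the second differences
of the function $t\mapsto h^0(E|_H(t))$ in degrees $t\le 2d-1$ add up to exactly
$d$. If they were at least five from the first section on, the theorem would
follow. In Section \ref{sec:lines} we show that there are two ways in which this
can fail: the sections may span a subsheaf of rank two, or their derivatives may
produce a long chain of elementary modifications along a single line of $H$. In
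Section \ref{sec:main}, we bound Chern classes in both situations and arrive at
the same inequality.

\subsection*{Notation and Convention}
We write $R=\C[x_0,\dots,x_3]$ and $A=R/(f_1,\dots,f_4)$, where the $f_i$ form a
regular sequence of forms of degree $d\ge2$. Submodules of graded modules are
graded. The sheaf associated to a module $N$ or $C$ is denoted by the
corresponding script letter $\NN$ or $\CC$. First Chern classes on a projective
plane are identified with integers.

\section{Setup}\label{sec:setup}

In this section, we introduce the syzygies on the generic plane and the
differential operators acting on them, and we prove the inequality that will play
the role of stability.

The syzygy bundle $E$ on $\P^3$ is defined by
\begin{equation}\label{eq:E}
0\to E\to\OO(-d)^{4}\xrightarrow{(f_1,\dots,f_4)}\OO\to0 .
\end{equation}
It has rank three and $c_1(E)=-4d$. We have $H^1(E(t))=A_t$ for all $t$, and
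$H^0(E(t))=0$ for $t<2d$.

Let $K=\C(a_1,a_2,a_3)$ be a field of rational functions, and set
\[
\ell=x_0-a_1x_1-a_2x_2-a_3x_3,\qquad S=R_K/(\ell)\cong K[x_1,x_2,x_3].
\]
In each degree, the rank of $\ell$ on $A_K=A\otimes K$ equals the rank of a
general complex linear form on $A$. The natural map $R\to S$ is injective. It
induces a morphism $p\colon H\to\P^3$ from the generic plane $H=\Proj S$. We write
$E_H=p^*E$, we let $F$ be the fraction field of $S$, and we consider the module of
syzygies
\[
M=\bigoplus_t H^0(E_H(t))
 =\Bigl\{(s_1,\dots,s_4)\in S(-d)^4 \ :\ \sum s_if_i=0\Bigr\}.
\]
If we lift an element of $M_t$ to $R_K^4$, then $\sum s_if_i=\ell v$ for some $v$
of degree $t-1$. Taking the class of $v$ defines an $S$-linear map from $M$ to the
kernel of $\ell$ on $A_K$. It is the connecting map for the restriction of $E$ to
$H$, and so
\begin{equation}\label{eq:kernel}
M_t\cong\ker\bigl(\ell\colon (A_K)_{t-1}\to(A_K)_t\bigr)
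\qquad\text{for } t\le 2d-1 .
\end{equation}
The multiplication maps for $t=2d-2$ and $t=2d-1$ are dual to each other, and
hence have the same rank. This gives
\begin{equation}\label{eq:budget}
\dim M_{2d-1}-\dim M_{2d-2}=\dim A_{2d-2}-\dim A_{2d-3}
=\binom{2d}2-4\binom d2=d .
\end{equation}

The derivations $\partial_i=\partial/\partial a_i$ act on $R_K$ and $A_K$, and
$\partial_i\ell=-x_i$. The combinations
\[
\xi_1=x_2\partial_3-x_3\partial_2,\qquad
\xi_2=x_3\partial_1-x_1\partial_3,\qquad
\xi_3=x_1\partial_2-x_2\partial_1
\]
annihilate both $R$ and $\ell$. Therefore they act on $S$, on $F$ and on $M$,
compatibly with the map $M\to A_K$. They raise degrees by one, commute with each
other, and satisfy
\begin{equation}\label{eq:Euler}
x_1\xi_1+x_2\xi_2+x_3\xi_3=0 .
\end{equation}

\begin{Def}
A submodule $N\subset M$ is \emph{invariant} if $\xi_iN\subset N$ for $i=1,2,3$.
It is \emph{saturated} if $M/N$ is torsion-free.
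\end{Def}

The following is the descent step of the Grauert--M\"ulich method.

\begin{Prop}\label{prop:descent}
The morphism $p$ is flat. If $N\subset M$ is invariant, then $\NN=p^*\GG$ for a
subsheaf $\GG\subset E$.
\end{Prop}

\begin{proof}
In $S[x_3^{-1}]$ we have $a_3=(x_0-a_1x_1-a_2x_2)/x_3$. So $S[x_3^{-1}]$ is a
localization of the polynomial ring $R[x_3^{-1}][a_1,a_2]$, on which $\xi_2/x_3$
and $-\xi_1/x_3$ are the partial derivatives with respect to $a_1$ and $a_2$. The
module $N[x_3^{-1}]$ is generated by vectors with entries in this polynomial ring.
By Taylor's formula, it contains the coefficients of any such vector, viewed as a
polynomial in $a_1,a_2$. Hence $N[x_3^{-1}]$ is generated by $G=N\cap R(-d)^4$.
The same argument applies to $x_1$ and $x_2$. Thus $p$ is flat, and the map
$p^*\GG\to E_H$ is injective with image $\NN$.
\end{proof}

Next, we observe that the conjecture becomes true if one allows matrices of linear
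forms. This is a combination of the linearization of forms \cite{Childs, BH} with
the following case of the theorem of \cite{Stanley, Watanabe}: on
$\C[y_1,\dots,y_4]/(y_1^d,\dots,y_4^d)$, multiplication by $y_1+\dots+y_4$ is
injective from degree $t-1$ to degree $t$ for all $t\le 2d-2$.

\begin{Prop}\label{prop:matrix}
There are $n\ge1$ and an $n\times n$ matrix $\Lambda$ with entries in $R_1$ such
that $\Lambda\colon A_{t-1}^n\to A_t^n$ is injective for all $t\le 2d-2$.
\end{Prop}

\begin{proof}
Any form $f$ of degree $d$ is a sum $\sum l_k^d$ of powers of linear forms. Let
$\zeta$ be a primitive $d$-th root of unity. Tensor products of clock and shift
matrices give complex matrices $Z_k$ with $Z_k^d=\Id$ and
$Z_kZ_{k'}=\zeta Z_{k'}Z_k$ for $k<k'$. Then $(\sum l_kZ_k)^d=f\cdot\Id$. We do
this for each $f_i$, and let the four resulting matrices act on different factors
of a tensor product. We obtain commuting $n\times n$ matrices $Y_1,\dots,Y_4$ of
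linear forms with $Y_i^d=f_i\cdot\Id$.

They make $R^n$ into a finitely generated graded module over
$T=\C[y_1,\dots,y_4]$, on which $y_1^d,\dots,y_4^d$ is a regular sequence. This
module is therefore free, and comparing Hilbert series gives $R^n\cong T^n$.
Consequently $A^n\cong\bigl(T/(y_1^d,\dots,y_4^d)\bigr)^n$, and we can take
$\Lambda=Y_1+\dots+Y_4$.
\end{proof}

By combining the two propositions, we get our basic inequality.

\begin{Prop}\label{prop:chi}
Let $N\subset M$ be invariant, and assume that $N\otimes F$ is spanned by elements
of $N$ of degree at most $2d-1$. Then $H^2(\NN^{\vee\vee}(t))=0$ for $t\ge2d-2$,
and
\[
\chi\bigl(\NN^{\vee\vee}(2d-2)\bigr)\le0 .
\]
\end{Prop}

\begin{proof}
The sheaf $\NN^{\vee\vee}$ contains a sum of line bundles $\OO_H(-t_i)$, with
$t_i\le2d-1$, with torsion quotient. This gives the vanishing.

Now set $t=2d-2$. By Proposition \ref{prop:descent}, and since flat pull-back
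commutes with duals, we have $\NN^{\vee\vee}=p^*\GG$ for some $\GG\subset E$. Let
$Q=E/\GG$. For $s\le t$ we have $H^0(\GG(s))=0$ and an exact sequence
\[
0\to H^0(Q(s))\to H^1(\GG(s))\to A_s .
\]
Let $n$ be as in Proposition \ref{prop:matrix}. A general $n\times n$ matrix of
linear forms is injective on $A_{t-1}^n$. It is also injective on $H^0(Q(t-1))^n$,
because this holds for a general linear form times the identity. Hence it is
injective on $H^1(\GG(t-1))^n$, and
\[
h^1(\GG(t-1))\le h^1(\GG(t)).
\]
On the other hand, the sequence $0\to\GG_K(t-1)\to\GG_K(t)\to p^*\GG(t)\to0$ and
the vanishing of $H^2(p^*\GG(t))$ give $h^2(\GG(t-1))\ge h^2(\GG(t))$ and
$h^3(\GG(t-1))=h^3(\GG(t))$. Therefore
$\chi(p^*\GG(t))=\chi(\GG(t))-\chi(\GG(t-1))\le0$.
\end{proof}

\section{Reduction to lines}\label{sec:lines}

In this section, we assume that the weak Lefschetz property fails for $A$. By
\eqref{eq:kernel}, this means that the least degree $t_0$ with $M_{t_0}\neq0$
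satisfies $t_0\le2d-2$. We set
\[
m=2d-1-t_0\ge1 .
\]
We will show that either the syzygies grow quickly from degree $t_0$ on, or they
single out a line in $H$.

\subsection{Derivatives and minimal generators}\label{subsec:generators}
Our first claim is that differentiation always produces something new. The
obstruction is a subspace of $A_K$ which is shrunk by multiplication with linear
forms; such subspaces are familiar from the theory of non-commutative rank
\cite{FR}.

\begin{Prop}\label{prop:new}
Let $j\le2d-2$, and let $V\subset M_j$ be a non-zero $K$-subspace. Then
$\xi_iV\not\subset S_1V$ for some $i$.
\end{Prop}

\begin{proof}
Assume the contrary. We use \eqref{eq:kernel} to view $V$ as a subspace of
$(A_K)_{j-1}$. Let $U^q$ be the $K$-span of the derivatives $\partial^\beta v$ with
$v\in V$ and $|\beta|\le q$, and let $U=\bigcup_qU^q$. We write $1_i$ for the
$i$-th unit multi-index. Differentiating $\ell v=0$ gives
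\begin{equation}\label{eq:Leibniz}
\ell\,\partial^\beta v=\sum_{i=1}^3\beta_i\,x_i\,\partial^{\beta-1_i}v .
\end{equation}

We show by induction on $q$ that $x_iU^q\subset\ell U$ for $i=1,2,3$. For $q=0$,
this is \eqref{eq:Leibniz} with $|\beta|=1$. Let $q\ge1$. By assumption, each
$(x_i\partial_k-x_k\partial_i)v$ lies in $x_1V+x_2V+x_3V$. Its derivatives of
order $q-1$ lie in $\sum_s x_sU^{q-1}$, and hence in $\ell U$. So, for fixed $v$
and $|\beta|=q+1$, the elements $x_i\partial^{\beta-1_i}v$ with $\beta_i>0$ all
have the same class modulo $\ell U$. By \eqref{eq:Leibniz}, this class is killed by
$q+1$, and so it is zero.

It follows that $R_1U=\ell U$. This space has smaller dimension than $U$, since
$\ell V=0$. But the matrix of Proposition \ref{prop:matrix} embeds $U^n$ into
$(R_1U)^n$, a contradiction.
\end{proof}

Among the saturated invariant submodules $N\subset M$ with $N_{t_0}\ne0$, we now
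fix one of minimal rank $r$. It is a reflexive $S$-module. Thus $\NN$ is locally
free, $N=\bigoplus_tH^0(\NN(t))$, and the minimal free resolution of $N$ has the
form $0\to P_1\to P_0\to N\to0$. If $r=1$, then $N\cong S(-t_0)$, which
Proposition \ref{prop:new} excludes. So either $r=2$, or $r=3$ and $N=M$.

Let $N^{(j)}\subset N$ be the submodule generated by the elements of degree at most
$j$. Let $r_j$ be its rank, and let $g_j$ be the number of minimal generators of
$N$ of degree $j$. We also set
\[
w_j=\dim N_j-\dim N_{j-1},\qquad \alpha_j=w_j-w_{j-1}.
\]

\begin{Lem}\label{lem:alpha}
For every $j$ we have $\alpha_{j+1}\ge r_j+g_{j+1}$. If equality holds, then
\begin{enumerate}
\item $H^0(\NN^{(j)}(t))=N^{(j)}_t$ for all $t$;
\item $H^1(\NN^{(j)}(t))=H^2(\NN^{(j)}(t))=0$ for $t\ge j-1$;
\item $c_1(\NN^{(j)})=w_j-r_j(j+1)$;
\item $N^{(j)}$ has a presentation with generators of degree at most $j$ and
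relations of degree at most $j+1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $P_0'\subset P_0$ be spanned by the basis elements of degree at most $j$, and
$P_1'\subset P_1$ by those of degree at most $j+1$. By minimality,
$P_1'\subset P_0'$. Computing the Hilbert function of $N$ from its resolution, we
see that $P_0'/P_1'$ has rank $\alpha_{j+1}-g_{j+1}$. Since this module surjects
onto $N^{(j)}$, the inequality follows.

The kernel of the surjection is $(P_1\cap P_0')/P_1'$. It is contained in the free
module $P_1/P_1'$, and so it vanishes in the case of equality. We then have a free
resolution $0\to P_1'\to P_0'\to N^{(j)}\to0$, which gives (a), (b) and (d).
Finally, (a) and (b) imply
\[
w_j=\chi(\NN^{(j)}(j))-\chi(\NN^{(j)}(j-1))=c_1(\NN^{(j)})+r_j(j+1).\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:growth}
Let $t_0\le j\le2d-2$.
\begin{enumerate}
\item We have $g_{j+1}\ge1$. If $g_{j+1}=1$, then $N^{(j+1)}/N^{(j)}$ is
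annihilated by a non-zero linear form.
\item If $r_j<r$, then $r_{j+1}>r_j$ and $\alpha_{j+1}\ge r_j+2$.
\item If $r_j=r$, then $\alpha_{j+1}\ge r+1$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Proposition \ref{prop:new}, there is $\sigma\in N_j$ such that the
$\xi_i\sigma$ do not all lie in $N^{(j)}$. Hence $g_{j+1}\ge1$. If there is only
one generator $e$ in degree $j+1$, write $\xi_i\sigma\equiv c_ie$ modulo $N^{(j)}$,
with $c_i\in K$. Then \eqref{eq:Euler} gives $(\sum c_ix_i)e\in N^{(j)}$. This
proves (a), and (c) follows from Lemma \ref{lem:alpha}.

We have $\xi_iN^{(j)}\subset N^{(j+1)}$. If $r_{j+1}=r_j$, then the saturation of
$N^{(j)}$ is therefore invariant, and $r_j=r$ by the choice of $N$. So $r_j<r$
implies $r_{j+1}>r_j$. Then $g_{j+1}\ge2$ by (a), and Lemma \ref{lem:alpha}
gives (b).
\end{proof}

\begin{Def}
A degree $j$ with $t_0\le j\le2d-2$ is \emph{critical} if $r_j=r$ and
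$\alpha_{j+1}=r+1$. We let $j_0$ be the smallest critical degree, and we set
$j_0=2d-1$ if there is none.
\end{Def}

\begin{Lem}\label{lem:w}
If $r=2$, then $w_{j_0}\ge4(j_0-t_0)$. If $r=3$, then $w_{j_0}\ge5(j_0-t_0)-1$.
\end{Lem}

\begin{proof}
We have $w_{j_0}=\alpha_{t_0}+\dots+\alpha_{j_0}$. By Lemma \ref{lem:growth}, the
successive terms of this sum are at least $1,3,4,4,\dots$ for $r=2$, and at least
$1,3,4,5,5,\dots$ for $r=3$. It remains to show that $r=3$, $\alpha_{t_0}=1$ and
$\alpha_{t_0+1}=3$ imply $\alpha_{t_0+2}\ge5$.

In this case $N_{t_0}$ is spanned by one element $\sigma$, and $g_{t_0+1}=2$. The
$\xi_i$ induce commuting $S$-linear operators on $\bigoplus_jN^{(j)}/N^{(j-1)}$,
which raise $j$ by one, and we compute in this module. The three elements
$\xi_i\sigma$ are linearly dependent over $K$. After a $K$-linear change of the
$\xi_i$, and the dual change of the $x_i$, we have
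\[
\xi_3\sigma=0,\qquad x_1\xi_1\sigma+x_2\xi_2\sigma=0 .
\]
Since $r>1$, the elements $\xi_1\sigma,\xi_2\sigma$ are not torsion. So they are
linearly independent over $K$, they generate $N^{(t_0+1)}/N^{(t_0)}$, and
$r_{t_0+1}=2$. Since $r>2$, the elements $\xi_1^2\sigma$, $\xi_1\xi_2\sigma$,
$\xi_2^2\sigma$ are not all torsion. Over $F$ they are in the ratio
$x_2^2:-x_1x_2:x_1^2$, and so they are linearly independent over $K$. Hence
$g_{t_0+2}\ge3$, and $\alpha_{t_0+2}\ge5$ by Lemma \ref{lem:alpha}.
\end{proof}

\subsection{Elementary modifications along a line}\label{subsec:chain}
Let $j$ be a critical degree, and write
\[
u=2d-1-j\ge1 .
\]
Then $g_{j+1}=1$, and equality holds in Lemma \ref{lem:alpha}. We define submodules
of $N$ by
\[
C_0=N^{(j)},\qquad C_{i+1}=C_i+\xi_1C_i+\xi_2C_i+\xi_3C_i .
\]
They all have rank $r$, and their union $C$ is invariant. By Lemma
\ref{lem:alpha},
\begin{equation}\label{eq:c1}
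c_1(\CC_0)=w_j-r(2d-u).
\end{equation}

\begin{Prop}\label{prop:chain}
There are a line $\Gamma=\{\gamma=0\}\subset H$, an operator
$\eta\in\{\xi_1,\xi_2,\xi_3\}$, an element $e_1\in N_{j+1}$ and an integer $k\ge1$
with the following properties.
\begin{enumerate}
\item For all $i\ge1$, we have $C_i=C_{i-1}+\eta C_{i-1}$. The quotient
$C_i/C_{i-1}$ is annihilated by $\gamma$ and generated by $e_i=\eta^{i-1}e_1$.
\item The sheaf $\CC_i/\CC_{i-1}$ is isomorphic to $\OO_\Gamma(-j-i)$ for
$1\le i\le k$, and it has finite length for $i>k$.
\item Let $\BB_i=\CC_i^{\vee\vee}$. For $1\le i\le k$, the quotient
$\LL_i=\BB_i/\BB_{i-1}$ is a line bundle on $\Gamma$. The integers
$\epsilon_i=\deg\LL_i+2d-1$ satisfy
\begin{equation}\label{eq:chain}
\epsilon_i\ge u-i\qquad\text{and}\qquad
\dim(C_0)_{2d-2}+\sum_{i=1}^k\epsilon_i\le0 .
\end{equation}
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition \ref{prop:new} and $g_{j+1}=1$, we have $C_1=N^{(j+1)}$. By Lemma
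\ref{lem:growth}, the module $C_1/C_0$ is generated by one element $e_1$ of degree
$j+1$, and it is annihilated by a linear form $\gamma\neq0$.

We claim that $C_1/C_0\cong(S/\gamma)(-j-1)$. Otherwise $\CC_1/\CC_0$ has finite
length. We have $H^1(\CC_0(j))=0$ and $H^0(\CC_1(j))\subset N_j=H^0(\CC_0(j))$, so
this forces $\CC_1=\CC_0$. Then $C_1=C_0$ by Lemma \ref{lem:alpha}(a), which is
absurd.

As in the proof of Lemma \ref{lem:w}, the $\xi_i$ induce commuting $S$-linear
operators on $\bigoplus_{i\ge0}C_i/C_{i-1}$, where $C_{-1}=0$. This module is
generated by $C_0$ under these operators. For $\sigma\in N_j$, write
$\xi_i\sigma\equiv c_ie_1$ modulo $C_0$. By \eqref{eq:Euler} and the claim, the
form $\sum c_ix_i$ is a multiple of $\gamma=\sum\gamma_ix_i$. Hence
$\gamma_s\xi_i-\gamma_i\xi_s$ induces zero on $C_0$, and therefore on the whole
module. We choose $\eta=\xi_s$ with $\gamma_s\ne0$. Then $\eta$ maps each
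$C_i/C_{i-1}$ onto the next one. This proves (a), and also (b), since the chain of
the $C_i$ is eventually constant.

For $1\le i\le k$, the inclusion $\BB_{i-1}\subset\BB_i$ is a map of vector bundles
with determinant $\gamma$. So its cokernel is a line bundle on $\Gamma$. The map
$\CC_i/\CC_{i-1}\to\LL_i$ is non-zero, which gives $\deg\LL_i\ge-j-i$, or
$\epsilon_i\ge u-i$. Finally, we have $\epsilon_i=\chi(\LL_i(2d-2))$ and
\[
\chi(\BB_0(2d-2))\ge\chi(\CC_0(2d-2))=\dim(C_0)_{2d-2}.
\]
Since $\BB_k=\CC^{\vee\vee}$, the second inequality in \eqref{eq:chain} follows from
Proposition \ref{prop:chi}, applied to $C$.
\end{proof}

\section{A Lefschetz-type theorem}\label{sec:main}

We can now establish the result announced in the introduction:

\begin{Thm}\label{thm:main}
Let $f_1,\dots,f_4\in\C[x_0,\dots,x_3]$ be a regular sequence of forms of degree
$d\ge2$, and let $A$ be the quotient algebra. Then multiplication
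$A_{t-1}\to A_t$ by a general linear form is
\begin{enumerate}[label={(\Alph*)}]
\item injective for $t<\frac{9d-6}{5}$;
\item surjective for $t>\frac{11d-9}{5}$.
\end{enumerate}
\end{Thm}

We keep the assumption and the notation of Section \ref{sec:lines}. Our goal is the
inequality
\begin{equation}\tag{*}\label{eq:goal}
d\ge5m-1 .
\end{equation}
In both ranks we use the following consequence of \eqref{eq:E}:
\begin{equation}\label{eq:Koszul}
0\to\OO_H(-4d)\to\OO_H(-3d)^4\to{\textstyle\bigwedge^2}E_H\to0 .
\end{equation}
For $t<4d$, it shows that every section of $\bigwedge^2E_H\otimes\OO_H(t)$ has a
unique lift to $\OO_H(t-3d)^4$. In particular, there are no non-zero sections for
$t<3d$.

\begin{Lem}\label{lem:rank2}
If $r=2$, then \eqref{eq:goal} holds.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:growth}, any $N^{(j)}$ of rank two contains a free module
$S(-t_0)\oplus S(-t_0-1)$. Hence
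\begin{equation}\label{eq:msquare}
\dim N^{(j)}_{2d-2}\ge\binom{m+1}2+\binom m2=m^2\qquad\text{whenever }r_j=2 .
\end{equation}

Assume first that there is a critical degree, and apply Proposition
\ref{prop:chain} to $j=j_0$. For $1\le i\le k$, the kernel of
$\BB_i|_\Gamma\to\LL_i$ is a line bundle of degree $c_1(\CC_0)+i-\deg\LL_i$, and it
contains the image of $\CC_0$. A non-zero syzygy of the minimal degree $t_0$ is not
divisible by $\gamma$. So this kernel maps non-trivially to $\OO_\Gamma(-d)^4$, and
its degree is at most $-d$. By \eqref{eq:c1}, this says
\[
\epsilon_i\ge i-b,\qquad\text{where } b=d+1-w_j-2u .
\]
Together with \eqref{eq:chain} and \eqref{eq:msquare}, we obtain $b>u$ and
\[
m^2\le-\sum_{i=1}^k\epsilon_i\le\sum_{u<i<b}\min\{i-u,\,b-i\}\le\frac{(b-u)^2}4 .
\]
Thus $b-u\ge2m$. Since $j-t_0=m-u$, Lemma \ref{lem:w} gives
\[
d\ge2m+3u+w_j-1\ge2m+3u+4(m-u)-1\ge5m-1 .
\]

Assume now that there is no critical degree, so that $w_{2d-1}\ge4m$. Write
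$c_1(\NN)=-3d-c$. Since $\det\NN\subset\bigwedge^2E_H$, we have $c\ge0$. The sheaf
$\OO_H(-d)^4/\NN$ is torsion-free, and so $\NN(2d+c)\cong\NN^\vee(-d)$ is globally
generated outside a finite set. For $t\ge2d-1$ set
\[
\delta_t=h^1(\NN(t-1))-h^1(\NN(t))=c_1(\NN)+2(t+1)-w_t ,
\]
where the second equality uses the vanishing of $H^2$ in Proposition
\ref{prop:chi}. By Lemma \ref{lem:alpha}, we have
$\delta_t-\delta_{t+1}=\alpha_{t+1}-2\ge0$. So the $\delta_t$ decrease weakly to
zero. If $\delta_t=\delta_{t+1}$, then equality holds in Lemma \ref{lem:alpha} for
$j=t$, and $\delta_t=c_1(\NN)-c_1(\NN^{(t)})$. This number is zero when
$t\ge2d+c$. Hence, from $t=2d+c$ on, the $\delta_t$ decrease strictly until they
vanish.

Put $\delta=\delta_{2d-1}$ and $q=\delta+c=d-w_{2d-1}$. Proposition \ref{prop:chi}
and \eqref{eq:msquare} yield
\[
m^2\le h^0(\NN(2d-2))\le h^1(\NN(2d-2))=\sum_{t\ge2d-1}\delta_t
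\le(c+1)\delta+\binom{\delta+1}2\le\frac{q(q+3)}2 .
\]
As $q\ge0$ and $(m-1)(m+2)<2m^2$, this forces $q\ge m$. Therefore
$d=q+w_{2d-1}\ge5m$.
\end{proof}

In rank three, we first describe the chain of Proposition \ref{prop:chain} at the
generic point of $\Gamma$. We denote localization at the prime ideal $(\gamma)$ by
a prime; thus $S'$ is a discrete valuation ring.

\begin{Lem}\label{lem:cyclic}
Assume that $r=3$ and that $j$ is critical. Then $k\ge3u$, and
$C_i'=C_0'+S'e_i$ for $1\le i\le k$.
\end{Lem}

\begin{proof}
The module $C_0$ contains $S(-j)^3$, and so \eqref{eq:chain} gives
\[
3\binom{u+1}2\le\sum_{i=1}^k(i-u)=\frac{k(k+1-2u)}2 .
\]
The right-hand side is increasing in $k$ once it is positive, and equality holds
for $k=3u$. This proves $k\ge3u$.

The module $C'=C_k'$ is free of rank three over $S'$ and is preserved by $\eta$.
Each $C_i'/C_{i-1}'$, for $1\le i\le k$, has length one. Suppose that $\gamma$
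divides $\eta(\gamma)$. Then $\eta$ acts on the three-dimensional vector space
$C'/\gamma C'$. The images $W_i$ of the $C_i'$ in this space satisfy
$W_{i+1}=W_i+\eta W_i$, and $W_k$ is the whole space. So $W_0\ne0$, and $W_2$ is
already the whole space. By Nakayama's lemma, $C_2'=C'$, which contradicts $k\ge3$.
Hence $\eta(\gamma)$ is a unit of $S'$.

For $1\le i\le k$, define $q_i\in S'/(\gamma)$ by
\[
\gamma e_{i+1}\equiv q_ie_i\pmod{C_{i-1}'} .
\]
Then $q_k=0$, because $e_{k+1}\in C_k'$. Applying $\eta$ to the congruence for $i-1$
gives $q_{i-1}=q_i+\eta(\gamma)$, for $2\le i\le k$. Thus
$q_i=(k-i)\eta(\gamma)$, which is non-zero for $i<k$. It follows that
$\gamma^se_i$ generates $C_{i-s}'/C_{i-s-1}'$ for $0\le s<i\le k$, and this proves
the second claim.
\end{proof}

\begin{Lem}\label{lem:rank3}
Assume that $r=3$ and that $j$ is critical. Then $d\ge w_j+5u$.
\end{Lem}

\begin{proof}
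We will construct a rational splitting of \eqref{eq:Koszul} and bound its poles.

By Lemma \ref{lem:alpha}(d), the module $\bigwedge^2C_0$ has a presentation with
generators and relations in degrees at most $2j+1<4d$. In these degrees, lifts along
\eqref{eq:Koszul} exist and are unique. So the natural map from $\bigwedge^2C_0$ to
the module of twisted sections of $\bigwedge^2E_H$ lifts to a graded homomorphism
\[
\theta\colon{\textstyle\bigwedge^2}C_0\to S(-3d)^4 .
\]
We extend $\theta$ linearly over $F$. Since $C_0$ has rank three, the result is a
section of the surjection $F^4\to\bigwedge^2(M\otimes F)$ given by
\eqref{eq:Koszul}.

We claim that $\theta(C_i\wedge C_0)\subset S(-3d)^4$ for $i\le2u$. By induction on
$i$, it is enough to consider $\theta(e_i\wedge\sigma)$ for a homogeneous
$\sigma\in C_0$ of degree at most $j$. As $\gamma e_i\in C_{i-1}$, the vector
$\gamma\,\theta(e_i\wedge\sigma)$ lies in $S(-3d)^4$. It is a lift of
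$\gamma e_i\wedge\sigma$, and it is homogeneous of degree at most
\[
2j+i+1\le2j+2u+1=4d-1 .
\]
By uniqueness, it equals $\gamma$ times the lift of $e_i\wedge\sigma$. This proves
the claim.

By Lemma \ref{lem:cyclic}, we have $2u\le k$, and $\bigwedge^2C_{2u}'$ is generated
by $C_{2u}\wedge C_0$. Away from $\Gamma$, the sheaves $\CC_{2u}$ and $\CC_0$
coincide. Hence $\theta$ is regular on $\bigwedge^2\BB_{2u}$ at every codimension
one point of $H$.

Let $\Delta\in S$ be the determinant of the inclusion $\BB_{2u}\subset E_H$. By
\eqref{eq:c1},
\[
\deg\Delta=-4d-c_1(\CC_0)-2u=2d-w_j-5u .
\]
At a codimension one point, we can diagonalize this inclusion, and we find
$\Delta\cdot\bigwedge^2E_H\subset\bigwedge^2\BB_{2u}$. So $\Delta\theta$ is regular
on $\bigwedge^2E_H$. Now let $\pi\colon\OO_H(-3d)^4\dashrightarrow\OO_H(-4d)$ be the
rational retraction of \eqref{eq:Koszul} associated to $\theta$. Then $\Delta\pi$ is
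regular as well, and it is a non-zero morphism
\[
\OO_H(-3d)^4\to\OO_H(\deg\Delta-4d).
\]
Therefore $\deg\Delta\ge d$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $t_0\le2d-2$, since otherwise $A$ has the weak Lefschetz
property. We first check \eqref{eq:goal}. For $r=2$, this is Lemma \ref{lem:rank2}.
Let $r=3$, so that $N=M$. If there is no critical degree, then \eqref{eq:budget} and
Lemma \ref{lem:w} give $d=w_{2d-1}\ge5m-1$. Otherwise, Lemmas \ref{lem:rank3} and
\ref{lem:w} give
\[
d\ge w_{j_0}+5(2d-1-j_0)\ge5(j_0-t_0)-1+5(2d-1-j_0)=5m-1 .
\]

Since $m=2d-1-t_0$, the inequality \eqref{eq:goal} is equivalent to
$t_0\ge(9d-6)/5$. By \eqref{eq:kernel}, this proves (A). The map $A_{t-1}\to A_t$ is
dual to $A_{4d-4-t}\to A_{4d-3-t}$, and so (B) follows from (A).
\end{proof}

Corollary \ref{cor:Jacobian} is the case $d=e-1$, since the partial derivatives of
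the equation of a smooth surface form a regular sequence.

\begin{Rem}
Theorem \ref{thm:main} can also be read on the plane. The restrictions of
$f_1,\dots,f_4$ to a general plane satisfy no relation of total degree less than
$(9d-6)/5$, and they generate all forms of degree greater than $(11d-9)/5$. The
weak Lefschetz conjecture for $A$ is the statement that there is no relation of
total degree less than $2d-1$. The degrees $(9d-6)/5\le t\le2d-2$ remain open in
general.
\end{Rem}

\begin{thebibliography}{BMMN26}

\bibitem[BH89]{BH}
J.~Backelin and J.~Herzog,
\emph{On Ulrich-modules over hypersurface rings},
in: Commutative Algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. 15,
Springer, 1989, 63--68.

\bibitem[BK07]{BK}
H.~Brenner and A.~Kaid,
\emph{Syzygy bundles on $\P^2$ and the weak Lefschetz property},
Illinois J. Math. \textbf{51} (2007), 1299--1308.

\bibitem[BMMN23]{BMMN:four}
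M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel,
\emph{On the weak Lefschetz property for height four equigenerated complete
intersections},
Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 1254--1286.

\bibitem[BMMN26]{BMMN:variation}
M.~Boij, J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel,
\emph{Lefschetz properties of complete intersections and maximal variation of
hyperplane sections},
preprint (2026), arXiv:2610.25521.

\bibitem[Chi78]{Childs}
L.~N.~Childs,
\emph{Linearizing of $n$-ic forms and generalized Clifford algebras},
Linear and Multilinear Algebra \textbf{5} (1978), 267--278.

\bibitem[FR04]{FR}
M.~Fortin and C.~Reutenauer,
\emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices
of low rank},
S\'em. Lothar. Combin. \textbf{52} (2004), Art. B52f.

\bibitem[GM75]{GM}
H.~Grauert and G.~M\"ulich,
\emph{Vektorb\"undel vom Rang $2$ \"uber dem $n$-dimensionalen komplex-projektiven
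Raum},
Manuscripta Math. \textbf{16} (1975), 75--100.

\bibitem[Gre98]{Green}
M.~Green,
\emph{Generic initial ideals},
in: Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998,
119--186.

\bibitem[HMNW03]{HMNW}
T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe,
\emph{The weak and strong Lefschetz properties for Artinian $K$-algebras},
J. Algebra \textbf{262} (2003), 99--126.

\bibitem[HU93]{HU}
C.~Huneke and B.~Ulrich,
\emph{General hyperplane sections of algebraic varieties},
J. Algebraic Geom. \textbf{2} (1993), 487--505.

\bibitem[RRR91]{RRR}
L.~Reid, L.~G.~Roberts and M.~Roitman,
\emph{On complete intersections and their Hilbert functions},
Canad. Math. Bull. \textbf{34} (1991), 525--535.

\bibitem[Sta80]{Stanley}
R.~P.~Stanley,
\emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property},
SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

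\bibitem[Str88]{Strano}
R.~Strano,
\emph{A characterization of complete intersection curves in $\P^3$},
Proc. Amer. Math. Soc. \textbf{104} (1988), 711--715.

\bibitem[Wat87]{Watanabe}
J.~Watanabe,
\emph{The Dilworth number of Artinian rings and finite posets with rank function},
in: Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. 11,
North-Holland, 1987, 303--312.

\end{thebibliography}

\end{document}
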